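\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bd}{\partial}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}{\mathfrak}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title{Stratifying bordisms of pseudomanifolds\\ by simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Friedman's theorem that stratified and unstratified
bordism of PL pseudomanifolds agree, both as groups and as homology theories.
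A stratification of the boundary is extended as a product over a collar and by
the skeleta of a triangulation over the rest of the space. Intrinsic
stratifications are not used. The construction also applies to bordism of pairs,
where it answers a question of Friedman.
\end{abstract}

\tableofcontents

\section{Introduction}

Siegel's Witt spaces \cite{Si83}, Pardon's IP spaces \cite{Pa90}, and the spaces
of Goresky and Pardon \cite{GP89} are piecewise linear (PL) pseudomanifolds whose
links satisfy conditions on intersection homology. Each of these classes has two
bordism theories, according to whether or not a stratification is counted as part
of the data. Friedman \cite{Fr15} proved that the forgetful map $\mf s$ between
the two is an isomorphism. The result is used, for example, in \cite{BLM}.

The difficulty is injectivity: one has to stratify a given bordism so that it
induces prescribed stratifications on its ends. The proof in \cite{Fr15}, which
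is the only one we know of, joins each stratification to the intrinsic one. For
this it builds a ``half-intrinsic suspension'' and shows, by means of a product
formula for intrinsic stratifications, that the links along its equator are again
half-intrinsic suspensions. Cylinders cut from such suspensions are then glued to
the bordism. The statement for homology theories takes further work: corners are
straightened in stratified collars, long exact sequences are constructed, and the
five lemma is applied.

We replace these steps by one formula. Let $B$ be the stratified boundary of $W$,
let $[0,1]\times B$ be a collar, and let $K_0$ be a suitable triangulation of the
rest of $W$. Then the subpolyhedra
\[
W^i=([0,1]\times B^{i-1})\cup |K_0^{(i)}|
\]
stratify $W$. The place where the two pieces meet needs no separate analysis,
because every stratum there is an open simplex, and a filtration by subcomplexes
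is always locally a product along an open simplex. The links need not be
identified either. In the PL category they are automatically stratified
pseudomanifolds, as one sees by looking at the pole of a suspension. The price is
that the stratification obtained is fine and depends on choices, which is
harmless for bordism.

We work in the PL category and state the bordism theorems with orientations.
Deleting every mention of orientations gives the unoriented statements and their
proofs.

\paragraph{Earlier work.}
The two bordism theorems below and the classes of spaces in them are Friedman's,
but no result of \cite{Fr15} is used in our proofs. The unstratified homology
theories are those of Akin \cite{Ak75}. Stratifying a pseudomanifold by the
skeleta of a triangulation is classical; see \cite[\S1.1]{GM80}. Desuspension by
comparing links belongs to the theory of Akin \cite{Ak69} and Morton \cite{Mo70},
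and we claim no novelty for the facts in Section \ref{S: PL}. See
\cite[Chapter 2]{Fr20} for the local structure of PL filtered spaces and
\cite[\S2.3.3]{He24} for refinements of PL stratifications.
Proposition \ref{P: links} is in \cite[\S6.1]{Fr15} and goes back to
\cite[Proposition I.2.5]{Si83} for Witt spaces; we adapt the argument so as to
avoid the intrinsic stratification. What this paper contributes is the
construction above and its use for the comparison theorems.

\paragraph{Outline of results.}
Section \ref{S: background} fixes definitions. Section \ref{S: PL} gives a
non-recursive criterion for a filtration to be a stratification.
Section \ref{S: bordisms} proves the following statement, which contains
\cite[Corollary 4.5]{Fr15}. The word ``classical'' means ``without strata of
codimension one.''

\begin{theorem*}[Theorem \ref{T: extend} and Corollary \ref{C: bord}]
Let $W$ be a $\bd$-pseudomanifold with compact boundary. Every stratification of
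$\bd W$ extends to a stratification of $W$. If $W$ and the boundary
stratification are classical, then the extension can be chosen classical.
\end{theorem*}

Sections \ref{S: groups} and \ref{S: theories} deduce Theorems 1.1 and 1.2 of
\cite{Fr15}.

\begin{theorem*}[Theorem \ref{T: groups}]
For every intrinsic weak stratified bordism class $\mc C$, the map
$\mf s:\Omega_n^{\mc C}\to\Omega_n^{|\mc C|}$ is a well-defined isomorphism.
\end{theorem*}

\begin{theorem*}[Theorem \ref{T: theories}]
For every class $\mc E$ of stratified pseudomanifold singularities,
$\mf s:\Omega_*^{\mc E}(\cdot)\to\Omega_*^{|\mc E|}(\cdot)$ is an isomorphism of
homology theories.
\end{theorem*}

Section \ref{S: questions} returns to two questions raised in \cite{Fr15}.

\section{Background definitions and conventions}\label{S: background}

Polyhedra have locally finite triangulations, and subpolyhedra are closed.
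Homeomorphisms and collars are PL. A polyhedron is \emph{pure} of dimension $n$
if it is a union of $n$-simplices. We write $cA$ for the open cone on a compact
polyhedron $A$, with vertex $v$, and $\Sigma^iA=S^{i-1}*A$ for its $i$-fold
suspension. Thus $c\emptyset=\{v\}$ and $\Sigma^i\emptyset=S^{i-1}$.

\paragraph{Stratified pseudomanifolds.}
A \emph{filtered polyhedron} of formal dimension $n$ is a chain of subpolyhedra
$X=X^n\supseteq\dots\supseteq X^{-1}=\emptyset$, called its skeleta. Its
\emph{regular part} is $X-X^{n-1}$. The following definitions are those used in
\cite{Fr15}. The empty set is allowed in every dimension, and it is the only
example in dimension $-1$.

\begin{definition}\label{D: pm}
Such an $X$ is an $n$-dimensional \emph{stratified pseudomanifold} if its regular
part is dense and each $x\in X^i-X^{i-1}$ has a neighborhood
$U\cong\R^i\times cL$ such that
\begin{enumerate}
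\item $L$ is a compact stratified pseudomanifold of dimension $n-i-1$, called a
\emph{link} at $x$, and
\item $U\cap X^{i+j}$ corresponds to $\R^i\times cL^{j-1}$ for $0\le j\le n-i$.
\end{enumerate}
\end{definition}

In particular $X^i-X^{i-1}$ is an $i$-manifold, whose components are called
\emph{strata}. Hence $\dim X^i\le i$, and $X$ is pure.

\begin{definition}\label{D: bd}
An $n$-dimensional \emph{$\bd$-stratified pseudomanifold} is a filtered
polyhedron $X$ with a subpolyhedron $B=\bd X$ such that
\begin{enumerate}
\item $X-B$, with skeleta $X^i-B$, is an $n$-dimensional stratified
pseudomanifold,
\item $B$, with skeleta $B^{i-1}=X^i\cap B$, is an $(n-1)$-dimensional stratified
pseudomanifold, and
\item $B$ has an open collar $[0,1)\times B$ that meets each $X^i$ in
$[0,1)\times B^{i-1}$.
\end{enumerate}
It is \emph{classical} if it has no strata of codimension one.
\end{definition}

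We write $|X|$ for the underlying polyhedron, together with its boundary. We call
$|X|$ a \emph{$\bd$-pseudomanifold} and $X$ a \emph{stratification} of it, and we
call $|X|$ classical if it has a classical stratification. The links of $X$ are
those of $X-\bd X$. By the collar condition, they include the links of $\bd X$.

Call a pair $(W,B)$, with $W$ pure of dimension $n$, \emph{unbranched} if, in
every triangulation of the pair, each $(n-1)$-simplex not in $B$ is a face of
exactly two $n$-simplices. If $X$ is classical, then $(|X|,|\bd X|)$ is
unbranched, because the interior of such a simplex contains a regular point.

\paragraph{Orientations.}
An orientation of $X$ is an orientation of its regular part, and $-X$ denotes $X$
with the opposite orientation. Two stratifications of one polyhedron are
\emph{compatibly oriented} if both orientations are restrictions of a single
orientation of the set of PL manifold points.

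Removing a subpolyhedron of codimension at least two from a manifold does not
change its set of orientations. So, for classical $X$, an orientation amounts to
orienting the $n$-simplices of a triangulation so that their sum is a cycle
modulo $\bd X$. In the classical case, therefore, orientations and induced
boundary orientations belong to $|X|$, and ``compatibly oriented'' means that the
orientations of $|X|$ are equal.

\section{PL preliminaries}\label{S: PL}

A \emph{nest} is a finite chain $A=(A_0\supseteq\dots\supseteq A_k)$ of
subpolyhedra of $A_0$. Homeomorphisms of nests respect every term. Cones,
suspensions, and products with $\R$ are formed term by term.

For $x\in A_k$, choose a triangulation in which $x$ is a vertex and all the terms
are subcomplexes. The simplicial links of $x$ in the terms form a compact nest
$\Lk(x,A)$, the \emph{polyhedral link}, and the open star of $x$ is
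$c\Lk(x,A)$. We use four elementary facts; see \cite[Chapters 1 and 2]{RS}.

\begin{enumerate}
\item[(P1)] Up to homeomorphism, $\Lk(x,A)$ depends only on the germ of $A$ at
$x$.
\item[(P2)] For compact $A$, we have $c\Sigma A\cong\R\times cA$, with the vertex
going to $(0,v)$, and $cA-\{v\}\cong\R\times A$.
\item[(P3)] $\Lk((t,x),\R\times A)\cong\Sigma\Lk(x,A)$.
\item[(P4)] If the terms of $A$ are subcomplexes and $x$ is interior to an
$i$-simplex $\sigma$ of $A_k$, then
$\Lk(x,A)\cong\bd\sigma*\lk(\sigma,A)\cong\Sigma^i\lk(\sigma,A)$, where
$\lk(\sigma,A)$ is the nest of simplicial links of $\sigma$.
\end{enumerate}

These facts are usually stated for a single polyhedron. The usual homeomorphisms
are built simplex by simplex, so they respect nests.\footnote{For (P1), a
homeomorphism of germs becomes simplicial after subdivision, so one only has to
compare a complex $K$ with a subdivision $K'$. Radial projection from $x$ takes
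the simplices of $\lk(x,K')$ to those of a subdivision of $\lk(x,K)$. The
simplicial isomorphism with the same effect on vertices respects every subcomplex
of $K$ containing $x$. This is the pseudo-radial projection of
\cite[Lemma 2.19]{RS}.}

\begin{lemma}\label{L: pole}
Let $A$ and $M$ be compact nests, and suppose that the last term of $M$ is empty.
If $\Sigma A\cong\Sigma^{m+1}M$ with $m\ge0$, then $A\cong\Sigma^mM$.
\end{lemma}

\begin{proof}
A pole of $\Sigma A$ lies in the last term and has polyhedral link $A$. Its image
lies in the last term of $\Sigma^{m+1}M=S^m*M$, which is $S^m$. Every point of
$S^m$ has polyhedral link $S^{m-1}*M=\Sigma^mM$. Apply (P1).
\end{proof}

For a filtered polyhedron $X$ and $x\in X^i-X^{i-1}$, write $\Lk(x,X)$ for the
polyhedral link in the nest $(X^n,\dots,X^i)$. Say that $X$ \emph{splits at $x$}
if
\[
\Lk(x,X)\cong\Sigma^iL\quad\text{for some compact nest $L$ whose last term is
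empty.}
\]
Nothing else is required of $L$. By (P1) and (P2), a stratified pseudomanifold
splits at every point. The converse also holds.

\begin{proposition}\label{P: split}
A filtered polyhedron $X$ that has dense regular part and splits at every point
is a stratified pseudomanifold.
\end{proposition}

\begin{proof}
We use induction on the formal dimension $n$. Let $x\in X^i-X^{i-1}$ and
$\Lk(x,X)\cong\Sigma^iL$. Index the terms of $L$ as
$L^{n-i-1}\supseteq\dots\supseteq L^{-1}=\emptyset$. By (P2), the open star $U$
of $x$ is homeomorphic to $\R^i\times cL$ and satisfies condition 2 of
Definition \ref{D: pm}. It remains to see that $L$ is a stratified
pseudomanifold. If $i=n$, which covers the case $n=0$, then $L$ is empty.

Suppose $i<n$. By (P2), the open set $U-X^i$ is homeomorphic to
$\R^{i+1}\times L$, with $X^{i+1+j}$ corresponding to $\R^{i+1}\times L^j$. Hence
$L$ has dense regular part. If $y\in L^j-L^{j-1}$, then (P3) and the splitting of
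$X$ at $(0,y)$ give
\[
\Sigma^{i+1}\Lk(y,L)\cong\Sigma^{i+1+j}M
\]
for a nest $M$ with empty last term. Applying Lemma \ref{L: pole} $i+1$ times
gives $\Lk(y,L)\cong\Sigma^jM$. So $L$ splits at every point, and the induction
hypothesis applies to it.
\end{proof}

\section{Stratifying bordisms}\label{S: bordisms}

\begin{theorem}\label{T: extend}
Let $W$ be a pure $n$-dimensional polyhedron. Let $B\subset W$ be a compact
collared subpolyhedron, possibly empty, with the structure of an
$(n-1)$-dimensional stratified pseudomanifold. Then $W$ has the structure of a
$\bd$-stratified pseudomanifold whose stratified boundary is $B$. If $B$ is
classical and $(W,B)$ is unbranched, this structure can be chosen classical.
\end{theorem}

\begin{proof}
Parametrize an open collar as $[0,2)\times B$, and put $C=[0,1)\times B$. Choose
a triangulation $K$ of $W$ in which $B$, $W-C$, and all the $[0,1]\times B^j$ are
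subcomplexes. Let $K_0$ be the subcomplex on $W-C$, and let $K_0^{(i)}$ be its
simplicial $i$-skeleton. Define
\begin{equation}\label{E: main}
W^i=([0,1]\times B^{i-1})\cup|K_0^{(i)}|\qquad(0\le i\le n).
\end{equation}
Each $W^i$ is a subcomplex of $K$ of dimension at most $i$, and $W^n=W$. Since
$W$ is pure, the regular part is dense. We have $W^i\cap C=[0,1)\times B^{i-1}$,
so conditions 2 and 3 of Definition \ref{D: bd} hold. By
Proposition \ref{P: split}, it remains to check that $W$ splits at each
$x\in W-B$.

If $x$ lies in the open set $(0,1)\times B$, this follows from (P3), because $B$
splits at every point. Otherwise $x$ is interior to a simplex $\sigma$ of $K_0$,
of dimension $i$ say. Then $x\in W^i-W^{i-1}$, and (P4) gives
\[
\Lk(x,W)\cong\Sigma^i\bigl(\lk(\sigma,W^n),\dots,\lk(\sigma,W^i)\bigr).
\]
The last term $\lk(\sigma,W^i)$ is empty, because $\dim W^i\le i$. So $W$ splits
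at $x$.

Now suppose that $B$ is classical and $(W,B)$ is unbranched. Change
\eqref{E: main} by replacing $W^{n-1}$ with $W^{n-2}$. The filtration on $C$ does
not change, since $B$ is classical. The argument above still applies, except at
interior points of $(n-1)$-simplices of $K_0$. These points are now regular, and
their polyhedral link is $\Sigma^{n-1}S^0=\Sigma^n\emptyset$ because $(W,B)$ is
unbranched. So $W$ splits at these points too.
\end{proof}

\begin{corollary}\label{C: bord}
Let $Y'$ be an oriented $\bd$-stratified pseudomanifold with compact boundary
$\bd Y'=X'\amalg-Z'$. Let $X$ and $Z$ be stratifications of $|X'|$ and $|Z'|$,
oriented compatibly with $X'$ and $Z'$. Then $|Y'|$ has an oriented
stratification $Y$ with $\bd Y=X\amalg-Z$. If $X$, $Z$, and $Y'$ are classical,
then $Y$ can be chosen classical.
\end{corollary}

\begin{proof}
Apply Theorem \ref{T: extend} to $W=|Y'|$ and $B=X\amalg-Z$. In the classical
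case, give $Y$ the orientation of $|Y'|$. In the general case, use
\eqref{E: main} unchanged. The regular part is then the disjoint union of open
sets: the product of $[0,1)$ with the regular part of $B$, and the open
$n$-simplices of $K_0$. Orient the first so as to induce the orientation of $B$,
and orient the others in any way.\footnote{One can take $C$ inside the collar of
$Y'$, choose $K$ so that the skeleta of $Y'$ are subcomplexes, and orient these
simplices as in $Y'$. The orientations of $Y$ and $Y'$ then agree wherever both
are defined.}
\end{proof}

Taking $Y'=[0,1]\times X$ shows that any two compatibly oriented stratifications
of a compact pseudomanifold without boundary are the ends of a stratified
cylinder.

\section{Bordism groups}\label{S: groups}

From now on, as in \cite[\S\S5--6]{Fr15}, all pseudomanifolds are compact and all
stratifications are classical. ``Closed'' means that the boundary is empty.

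\subsection{Intrinsic classes}

Let $\mc C$ be a class of oriented $\bd$-stratified pseudomanifolds, and let
$|\mc C|$ be the class of their underlying oriented spaces. Call $\mc C$
\emph{intrinsic} if $X\in\mc C$ and $|X'|\cong|X|$ imply $X'\in\mc C$.

\begin{definition}
An \emph{intrinsic weak stratified bordism class}, or \emph{IWS class}, is an
intrinsic class that contains $\emptyset$ in each dimension and is preserved by
the following operations: reversing orientation, taking the boundary, multiplying
a closed space by $[0,1]$, and gluing two bordisms along a common end, which may
be empty.
\end{definition}

For closed $n$-dimensional $X,Z\in\mc C$, write $X\sim Z$ if
$\bd Y\cong X\amalg-Z$ as oriented stratified spaces for some $Y\in\mc C$.
Cylinders, reversal, and gluing show that $\sim$ is an equivalence relation and
that its classes form a group $\Omega^{\mc C}_n$ under disjoint union. The same
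definition without stratifications gives a relation $\sim$ on $|\mc C|$, with
quotient $\Omega_n^{|\mc C|}$.

\begin{theorem}\label{T: groups}
For every IWS class $\mc C$, the forgetful map
$\mf s:\Omega_n^{\mc C}\to\Omega_n^{|\mc C|}$ is a well-defined isomorphism of
groups.
\end{theorem}

\begin{proof}
Clearly $X\sim Z$ implies $|X|\sim|Z|$. Conversely, let $|Y'|\in|\mc C|$ be a
bordism from $|X|$ to $|Z|$. Corollary \ref{C: bord} gives a classical
stratification $Y$ of $|Y'|$ with $\bd Y\cong X\amalg-Z$. Since $\mc C$ is
intrinsic, $Y\in\mc C$, so $X\sim Z$. Every member of $|\mc C|$ underlies a
member of $\mc C$. Hence the unstratified relation is also an equivalence
relation, and $\mf s$ is a bijection. It preserves disjoint unions.
\end{proof}

\subsection{Classes defined by links}

\begin{definition}
A \emph{class of stratified pseudomanifold singularities} is a class $\mc E$ of
closed classical pseudomanifolds, invariant under homeomorphism, that contains
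$\emptyset$ and $S^1$, has no nonempty member of dimension $0$, and contains the
suspension of each of its nonempty members. Let $\mc C_{\mc E}$ be the class of
oriented $\bd$-stratified pseudomanifolds whose links $L$ all satisfy
$|L|\in\mc E$.
\end{definition}

Witt spaces, IP spaces, and the spaces of \cite{GP89} arise in this way
\cite[\S5.2.1]{Fr15}.

To describe $\mc C_{\mc E}$ without stratifications, we use the classical
cancellation law \cite[Lemma 9]{Ak69}: if $A$ and $A'$ are compact polyhedra and
$\Sigma^rA\cong\Sigma^iA'$ with $r\le i$, then $A\cong\Sigma^{i-r}A'$. It follows
that every compact polyhedron has the form $\Sigma^rZ$ with $Z$ not a suspension,
and that $Z$ is unique up to homeomorphism. Call $Z$ its \emph{core}. Let
$\mc G_{\mc E}$ be the class of compact polyhedra whose core lies in
$\mc E$.\footnote{In \cite{Fr15} one desuspends only to pseudomanifolds. This
gives the same class. If $\Sigma A$ is a closed classical pseudomanifold, then
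$A$ is pure and unbranched, so it is one too, by Theorem \ref{T: extend}.}

\begin{proposition}\label{P: links}
The links of a $\bd$-stratified pseudomanifold $X$ all lie in $\mc E$ if and only
if $\Lk(x,|X|)\in\mc G_{\mc E}$ for every $x\in X-\bd X$.
\end{proposition}

\begin{proof}
We may delete $\bd X$. If $L$ is a link at $y\in X^i-X^{i-1}$, then
$\Lk(y,|X|)\cong\Sigma^i|L|$.

Suppose that the polyhedral links lie in $\mc G_{\mc E}$. Then each link $|L|$
has its core in $\mc E$. So $|L|$ is an iterated suspension of a nonempty member
of $\mc E$, or is empty, or is a sphere. It is not $S^0$, because $X$ is
classical. Hence $|L|\in\mc E$.

Conversely, suppose that the links lie in $\mc E$, and let
$\Lk(x,|X|)\cong\Sigma^rZ$ with $Z$ the core. By (P2), $x$ has an open
neighborhood $\R^r\times cZ$, and every point of $\R^r\times\{v\}$ has polyhedral
link $\Sigma^rZ$. Since $\dim X^{r-1}<r$, one of these points lies in
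$X^i-X^{i-1}$ for some $i\ge r$. If $L$ is a link there, then
$\Sigma^rZ\cong\Sigma^i|L|$, so $Z\cong\Sigma^{i-r}|L|$. As $Z$ is not a
suspension, $i=r$ and $Z\cong|L|\in\mc E$.
\end{proof}

Thus $\mc C_{\mc E}$ is intrinsic. Boundaries, cylinders, and gluing create no
new links, so it is an IWS class, and Theorem \ref{T: groups} applies to it.

\section{Bordism homology theories}\label{S: theories}

\subsection{The two theories}

Let $\mc C$ be an intrinsic class, and let $(T,T_0)$ be a pair of topological
spaces. Consider continuous maps $f:(X,\bd X)\to(T,T_0)$ and
$g:(Z,\bd Z)\to(T,T_0)$, where $X,Z\in\mc C$ have dimension $n$. A
\emph{cobordism in $\mc C$} from $f$ to $g$ consists of
\begin{enumerate}
\item spaces $W,V\in\mc C$, of dimensions $n+1$ and $n$, with an identification
of oriented stratified spaces
\[
\bd W=(X\amalg-Z)\cup V,\qquad (X\amalg Z)\cap V=\bd X\amalg\bd Z=\bd V,
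\]
where orientations are suppressed in the second formula, and
\item a continuous map $F:(W,V)\to(T,T_0)$ that extends $f$ and $g$.
\end{enumerate}
Cobordism in $|\mc C|$ is defined in the same way without stratifications. We
write $\Omega_n^{\mc E}(T,T_0)$ for the set of such maps from members of
$\mc C_{\mc E}$, modulo cobordism in $\mc C_{\mc E}$. The proof of
Theorem \ref{T: theories} will show that this is an equivalence relation.

The unstratified theory is Akin's. Let $\mc G$ be a class of compact polyhedra
that is invariant under homeomorphism, contains $\emptyset$, and satisfies
$A\in\mc G$ if and only if $\Sigma A\in\mc G$. Let $\mc F^n_{\mc G}$ consist of
the compact pairs $(P,P_0)$ such that $P$ is pure of dimension $n$, $P_0$ is
collared, and $\Lk(x,P)\in\mc G$ for all $x\in P-P_0$. Akin
\cite[Propositions 7 and 8]{Ak75} shows that cobordism of maps
$(P,P_0)\to(T,T_0)$, defined as above with $P_0$ as the boundary, is an
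equivalence relation whose classes form a homology theory. The sum is disjoint
union, induced maps are given by composition, and the boundary operator is
restriction to $P_0$. The same holds with orientations \cite[\S IV.1]{Si83}.

Since $A$ and $\Sigma A$ have the same core, this applies to
$\mc G=\mc G_{\mc E}$. The resulting oriented theory is, by definition,
$\Omega_*^{|\mc E|}(\cdot)$.

\begin{lemma}\label{L: Akin}
The oriented members of the classes $\mc F^n_{\mc G_{\mc E}}$ are exactly the
members of $|\mc C_{\mc E}|$.
\end{lemma}

\begin{proof}
Members of $|\mc C_{\mc E}|$ lie in Akin's classes by Proposition \ref{P: links}.
Conversely, let $(P,P_0)\in\mc F^n_{\mc G_{\mc E}}$. Suppose that an
$(n-1)$-simplex not in $P_0$ is a face of $m\ge1$ simplices of dimension $n$. Its
interior points have polyhedral link $\Sigma^{n-1}(m\text{ points})$. For $m\ne2$
the core has dimension $0$ and is not in $\mc E$. So $(P,P_0)$ is unbranched. The
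collar and (P3) show that $(P_0,\emptyset)\in\mc F^{n-1}_{\mc G_{\mc E}}$, so
this pair is unbranched too. Apply Theorem \ref{T: extend} to $(P_0,\emptyset)$
and then to $(P,P_0)$. This gives a classical stratification of $P$ with boundary
$P_0$, and its links lie in $\mc E$ by Proposition \ref{P: links}.
\end{proof}

\subsection{The comparison}

\begin{proposition}\label{P: pairs}
Let $\mc C$ be any intrinsic class. Two maps $f$ and $g$ as above are cobordant
in $\mc C$ if and only if their underlying maps are cobordant in $|\mc C|$.
\end{proposition}

\begin{proof}
One direction is immediate. For the other, let $(|W|,|V|,F)$ be a cobordism in
$|\mc C|$. By Theorem \ref{T: extend}, the stratification $\bd X\amalg\bd Z$ of
$|\bd V|$ extends to a classical stratification $V$ of $|V|$.

Filter $|\bd W|$ by the sets $X^i\cup V^i\cup Z^i$. The collars in $X\amalg Z$
and in $V$ form a neighborhood $(-1,1)\times\bd V$ of $\bd V$ with the product
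filtration. So this filtration is a classical stratification of $|\bd W|$, and it
restricts to the given ones on $X$, $V$, and $Z$. By Theorem \ref{T: extend}
again, it extends to a classical stratification $W$ of $|W|$.

The orientations and the map $F$ are unchanged, and $V,W\in\mc C$ because $\mc C$
is intrinsic.
\end{proof}

\begin{theorem}\label{T: theories}
For every class $\mc E$ of stratified pseudomanifold singularities,
$\Omega_*^{\mc E}(\cdot)$ is a homology theory, and the forgetful map
$\mf s:\Omega_*^{\mc E}(\cdot)\to\Omega_*^{|\mc E|}(\cdot)$ is an isomorphism of
homology theories.
\end{theorem}

\begin{proof}
By Proposition \ref{P: pairs} and Lemma \ref{L: Akin}, two maps are cobordant in
$\mc C_{\mc E}$ exactly when their underlying maps are cobordant in Akin's sense.
So cobordism in $\mc C_{\mc E}$ is an equivalence relation, and
\[
\mf s:\Omega_n^{\mc E}(T,T_0)\to\Omega_n^{|\mc E|}(T,T_0)
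\]
is well defined and injective for every pair $(T,T_0)$. It is surjective by
Lemma \ref{L: Akin}.

Disjoint union, composition with maps of pairs, and restriction to the boundary
are defined on stratified representatives and commute with forgetting the
stratification. Since $\mf s$ is a bijection, they are well defined on
$\Omega_*^{\mc E}(\cdot)$, and $\mf s$ identifies them with the operations of
Akin's homology theory.
\end{proof}

\section{Questions}\label{S: questions}

In \cite[\S8]{Fr15}, Friedman asks whether the forgetful transformation remains
an isomorphism for bordism functors built from intrinsic classes that are not of
the form $\mc C_{\mc E}$. The answer is yes. For any intrinsic class $\mc C$,
Proposition \ref{P: pairs} shows that the forgetful map is injective on every
pair $(T,T_0)$, and it is surjective by the definition of $|\mc C|$.

The introduction of \cite{Fr15} also asks about topological pseudomanifolds. Our
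argument does not address that question. It needs a triangulation to write down
\eqref{E: main}, and it needs the PL invariance of polyhedral links in
Lemma \ref{L: pole}.

\begin{thebibliography}{99}

\bibitem{Ak69}
E.~Akin, \emph{Manifold phenomena in the theory of polyhedra},
Trans. Amer. Math. Soc. \textbf{143} (1969), 413--473.

\bibitem{Ak75}
E.~Akin, \emph{Stiefel--Whitney homology classes and bordism},
Trans. Amer. Math. Soc. \textbf{205} (1975), 341--359.

\bibitem{BLM}
M.~Banagl, G.~Laures, and J.~E.~McClure, \emph{The $L$-homology fundamental class
for IP-spaces and the stratified Novikov conjecture}, arXiv:1404.5395.

\bibitem{Fr15}
G.~Friedman, \emph{Stratified and unstratified bordism of pseudomanifolds},
Topology Appl. \textbf{194} (2015), 51--92; arXiv:1311.2633. Numbering follows
the arXiv version dated May 11, 2015.

\bibitem{Fr20}
G.~Friedman, \emph{Singular Intersection Homology},
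Cambridge University Press, 2020.

\bibitem{GM80}
M.~Goresky and R.~MacPherson, \emph{Intersection homology theory},
Topology \textbf{19} (1980), 135--162.

\bibitem{GP89}
M.~Goresky and W.~Pardon, \emph{Wu numbers of singular spaces},
Topology \textbf{28} (1989), 325--367.

\bibitem{He24}
L.~Heidemann, \emph{Manifold diagrams for higher categories}, arXiv:2411.04870.

\bibitem{Mo70}
H.~R.~Morton, \emph{Joins of polyhedra}, Topology \textbf{9} (1970), 243--249.

\bibitem{Pa90}
W.~Pardon, \emph{Intersection homology Poincar\'e spaces and the characteristic
variety theorem}, Comment. Math. Helv. \textbf{65} (1990), 198--233.

\bibitem{RS}
C.~P.~Rourke and B.~J.~Sanderson, \emph{Introduction to Piecewise-Linear
Topology}, Springer, 1972.

\bibitem{Si83}
P.~H.~Siegel, \emph{Witt spaces: a geometric cycle theory for $KO$-homology at
odd primes}, Amer. J. Math. \textbf{105} (1983), 1067--1105.

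\end{thebibliography}

\end{document}
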